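# A converse to the Carlson–Jones–Knörr–Thévenaz theorem for arbitrary orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisele, Geline, Kessar and Linckelmann proved that, over a symmetric order with the projective scalar property, the non-projective Knörr lattices are exactly the absolutely indecomposable lattices with the stable exponent property. We turn this sufficient condition into a characterisation. Let $A$ be any connected order with an absolutely irreducible lattice, and let $Q$ be any sufficiently large finite $p$-group. Then the two classes of lattices agree over $AQ$ if and only if $A$ is symmetric and has the projective scalar property. We also prove the forward theorem under a weaker hypothesis, and show that the converse fails if $Q$ is replaced by scalar extensions and Morita equivalences.

## 1. Introduction

Let $\mathcal O$ be a complete discrete valuation ring with uniformiser $\pi$, residue field $k$ of characteristic $p>0$, and fraction field $K$ of characteristic $0$. Let $v$ be the valuation with $v(\pi)=1$. An *order* is an $\mathcal O$-algebra $A$, free of finite rank, such that $KA$ is semisimple. It is *connected* if its centre $Z(A)$ is local. For a finite group $G$, put $AG=A\otimes_{\mathcal O}\mathcal OG$.

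For a nonzero lattice $U$ over an order, let $E_U$ be its endomorphism ring, $J_U$ the radical of $E_U$, and $P_U$ the ideal of endomorphisms that factor through a projective lattice. Let $a(U)\ge0$ be minimal with $\pi^{a(U)}\in P_U$. We use the terminology of [EGKL].

- $U$ is *absolutely indecomposable* if $E_U=\mathcal O+J_U$.
- $U$ is a *Knörr lattice* [Kn] if $v(\operatorname{tr}\alpha)\ge v(\operatorname{rk}U)$ for all $\alpha\in E_U$, with equality exactly when $\alpha$ is an automorphism.
- A non-projective indecomposable $U$ has the *stable exponent property* if the socle of $E_U/P_U$ equals $\pi^{a(U)-1}(E_U/P_U)$. Our results hold for either the left or the right socle.

Write $\mathcal K(A)$ for the class of non-projective Knörr $A$-lattices. Write $\mathcal S(A)$ for the class of non-projective absolutely indecomposable $A$-lattices with the stable exponent property.

Suppose that $A$ is symmetric, with symmetrising form $s$ and dual bases $\{x\}$, $\{x^\vee\}$. Put $z_A=\sum xx^\vee=\sum x^\vee x$. The order $A$ has the *projective scalar property* if $z_A\in\mathcal O\cdot1$ for some choice of $s$.

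### Previous results

Carlson and Jones [CJ], Thévenaz [Th] and Knörr (unpublished) proved that $\mathcal K(\mathcal OG)=\mathcal S(\mathcal OG)$. The most general version I know of is the following.

> **Theorem** ([EGKL, Theorem 1.2]). If $A$ is symmetric and has the projective scalar property, then $\mathcal K(A)=\mathcal S(A)$.

The same paper describes $\mathcal S(A)$ by a twisted trace for every symmetric order [EGKL, Theorem 1.6]. The underlying Tate duality was developed further in [Li]. The literal converse of the theorem above is false: [EGKL, Example 5.8] is a counterexample, Morita equivalent to $\mathbb Z_3S_3$.

### New results

The main result is that the converse holds after adjoining one large $p$-group, which may be cyclic, elementary abelian or arbitrary. Symmetry is part of the conclusion, and one inclusion between the two classes suffices.

**Theorem A.** *Let $A$ be a connected order that has an absolutely irreducible lattice, as is the case if $KA$ is split. There is an integer $n_0$, depending on $A$, such that for every finite $p$-group $Q$ with $|Q|\ge n_0$ the following are equivalent.*

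1. *$A$ is symmetric and has the projective scalar property.*
2. *$\mathcal K(AG)=\mathcal S(AG)$ for every finite group $G$.*
3. *$\mathcal K(AQ)\subseteq\mathcal S(AQ)$.*
4. *$A$ is symmetric and $\mathcal S(AQ)\subseteq\mathcal K(AQ)$.*

With no hypothesis on $A$, we obtain a complete classification.

**Theorem B.** *Let $A$ be any order. Then $\mathcal K(AG)=\mathcal S(AG)$ for all finite groups $G$ if and only if every block $B$ of $A$ satisfies one of the following:*

- *$B$ is symmetric and has the projective scalar property;*
- *$\mathcal K(BG)=\mathcal S(BG)=\emptyset$ for all finite groups $G$.*

The vacuous alternative occurs, for example, when the residue field of $Z(B)$ is larger than $k$.

Part (a) of the next theorem weakens the hypothesis of [EGKL, Theorem 1.2], which follows by taking $b=0$. Part (b) shows that the group in Theorem A cannot be replaced by scalar extensions and Morita equivalences.

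**Theorem C.**

*(a) Let $A$ be a symmetric order with symmetrising form $\sum_\chi\sigma_\chi\chi$, where $\chi$ runs over the irreducible characters of $\overline K\otimes A$. Suppose that $\lambda\in K$ and $b\ge0$ satisfy $v(\sigma_\chi-\lambda\chi(1))\ge-b$ for all $\chi$. Then a lattice $U$ with $a(U)>b$ lies in $\mathcal K(A)$ if and only if it lies in $\mathcal S(A)$.*

*(b) For every $p$ there are a finite extension $\mathcal O$ of $\mathbb Z_p$ and a local commutative symmetric $\mathcal O$-order $A$, with $KA$ split, that has the following property. If $\mathcal O'$ is the valuation ring of a finite extension of $K$, and $B$ is an $\mathcal O'$-order Morita equivalent to $\mathcal O'\otimes A$, then $\mathcal K(B)=\mathcal S(B)$, but $B$ does not have the projective scalar property.*

The construction also gives Knörr lattices of every height, even over $\mathbb Z_p$ and even for cyclic or elementary abelian groups. As I recall, individual examples of positive height for abelian groups are due to Knörr and to Geline. I have not seen the following uniform statement.

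**Theorem D.** *Let $h\ge1$. For every $p$-group $Q$ with $|Q|\ge p^{6(h+1)}$ there is a Knörr $\mathcal OQ$-lattice with vertex $Q$ and rank congruent to $p^h$ modulo $p^{h+1}$.*

Section 2 gives trace criteria over arbitrary orders. It adapts the duality arguments of [Th] and [EGKL], and Lemma 2.2 is an explicit form of Auslander–Reiten duality. Section 3 realises any weighted diagram of $A$-lattices by a single $AQ$-lattice. Gluing lattices along congruences to encode diagrams is a classical idea; see for example [Bu]. What is needed here in addition is control of traces and of the Nakayama functor. Section 4 constructs a diagram that detects the projective scalar property, and Section 5 proves Theorem C(b).

## 2. Trace criteria

All traces are taken over $K$. Maps of lattices are extended $K$-linearly without change of notation.

**Lemma 2.1.** *A lattice $U$ is Knörr if and only if it is absolutely indecomposable and $\operatorname{tr}(J_U)\subseteq\pi\operatorname{rk}(U)\mathcal O$. For absolutely indecomposable $U$, this inclusion is equivalent to $\operatorname{tr}(J_U)\subseteq\pi\operatorname{tr}(E_U)$.*

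*Proof.* If $U$ is Knörr, the non-units of $E_U$ form the kernel of the surjective linear map $E_U\to k$ induced by $\operatorname{tr}/\operatorname{rk}U$. So $E_U$ is local with residue field $k$, and the inclusion holds. The other assertions follow at once from $E_U=\mathcal O+J_U$. ∎

Let $A$ be an order. Let $\rho(x)$ be the trace of right multiplication by $x$ on $KA$. The form $\rho(xy)$ is symmetric and non-degenerate. Put
$$A^\#=\{x\in KA:\rho(xA)\subseteq\mathcal O\}.$$
This is an $A$-bimodule containing $A$, and its dual lattice is $A$.

If $s$ is a symmetrising form, computing the trace in dual bases gives $\rho(x)=s(z_Ax)$. Hence $z_A$ is invertible in $KA$ and $A^\#=z_A^{-1}A$. Conversely, if $A^\#=\lambda A$ with $\lambda\in K^\times$, then $\lambda\rho$ is a symmetrising form with $z_A=\lambda^{-1}$. Therefore
$$A\text{ is symmetric with the projective scalar property}\iff A^\#=\lambda A\text{ for some }\lambda\in K^\times.\tag{2.1}$$

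For an $A$-lattice $X$, define
$$\nu X=\{x\in KX:\rho(\psi(x))\in\mathcal O\text{ for all }\psi\in\operatorname{Hom}_A(X,A)\}.$$
The pairing $(x,\psi)\mapsto\rho(\psi(x))$ between $KX$ and $\operatorname{Hom}_{KA}(KX,KA)$ is perfect, because $KX$ is a summand of a free module. So $\nu X$ is a full $A$-lattice in $KX$, and it contains $X$. We use the following properties.

- Every $A$-map $X\to Y$ sends $\nu X$ into $\nu Y$. Thus $\nu$ is an additive functor.
- $\nu A=A^\#$.
- If $z\in Z(KA)\cap A^\#$, then $zX\subseteq\nu X$.
- If $A$ is symmetric, then $\nu X=z_A^{-1}X$.

The first three are immediate from the definition. The last holds because $\rho(\psi(x))=s(\psi(z_Ax))$ and $\psi\mapsto s\circ\psi$ is a bijection $\operatorname{Hom}_A(X,A)\to\operatorname{Hom}_{\mathcal O}(X,\mathcal O)$.

Let $G$ be a finite group and $U$ a nonzero $AG$-lattice. We form $E_U$, $J_U$, $P_U$ and $a(U)$ over $AG$, but always form $\nu U$ over $A$. Define the $E_U$-bimodule
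$$H_U=\{\beta\in KE_U:\beta(U)\subseteq\nu U\}=\operatorname{Hom}_{AG}(U,\nu U).$$

**Lemma 2.2.** *The lattices $P_U$ and $|G|^{-1}H_U$ in $KE_U$ are dual to each other under the form $\operatorname{tr}(\alpha\beta)$. In particular, $\operatorname{tr}(H_U)=|G|\pi^{-a(U)}\mathcal O$.*

*Proof.* The form is non-degenerate, since $KE_U$ is semisimple, acts faithfully on $KU$, and has characteristic $0$. The lattice $P_U$ is full, since $KU$ is projective.

The $AG$-maps $U\to AG$ are the maps $x\mapsto\sum_g\psi(g^{-1}x)g$ with $\psi\in\operatorname{Hom}_A(U,A)$. Hence $P_U$ is spanned by the maps $\sum_g g\phi g^{-1}$, where $\phi(x)=\psi(x)u$ for some such $\psi$ and some $u\in U$.

For $\beta\in KE_U$, the map $\beta\phi$ is the composite of $\psi:KU\to KA$ and $y\mapsto y\beta(u)$. The composite in the other order is right multiplication by $\psi(\beta u)$ on $KA$. Thus
$$\operatorname{tr}\Big(\beta\sum_g g\phi g^{-1}\Big)=|G|\,\rho(\psi(\beta u)).$$
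So the dual of $P_U$ is $|G|^{-1}H_U$. The last assertion follows from $P_U\cap K=\pi^{a(U)}\mathcal O$. ∎

**Lemma 2.3.** *Let $U$ be a non-projective absolutely indecomposable $AG$-lattice. If $U\in\mathcal S(AG)$, then*
$$\operatorname{tr}(H_UJ_U)\subseteq\pi\operatorname{tr}(H_U).\tag{2.2}$$
*If $A$ is symmetric, then $H_U=z_A^{-1}E_U$ and the converse holds.*

*Proof.* Put $a=a(U)\ge1$. By Lemma 2.2, condition (2.2) is equivalent to $\pi^{a-1}J_U\subseteq P_U$. This says that the nonzero ideal $\pi^{a-1}(E_U/P_U)$ is contained in the socle, on either side. The first assertion follows.

If $A$ is symmetric, then $H_U=z_A^{-1}E_U$ because $\nu U=z_A^{-1}U$. So $H_UJ_U=J_UH_U$ has colength one in $H_U$. The dual of $|G|^{-1}H_UJ_U$ is
$$\{\alpha\in KE_U:J_U\alpha\subseteq P_U\}=\{\alpha\in KE_U:\alpha J_U\subseteq P_U\},$$
and it contains $P_U$ with colength one. Hence both socles of $E_U/P_U$ have length one, and the converse follows. ∎

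For symmetric $A$, Lemma 2.3 is essentially [EGKL, Theorem 1.6].

**Proof of Theorem C(a).** The lattice $U$ is non-projective, and we may assume that it is absolutely indecomposable. Put $\tau(\alpha)=\operatorname{tr}(z_A^{-1}\alpha)$. Lemmas 2.2 and 2.3 with $G=1$ give
$$\tau(E_U)=\pi^{-a(U)}\mathcal O,\qquad U\in\mathcal S(A)\iff\tau(J_U)\subseteq\pi\tau(E_U).\tag{2.3}$$

Write $\overline K\otimes U=\bigoplus_\chi S_\chi\otimes M_\chi$, where $S_\chi$ is the simple module with character $\chi$. An element $\alpha\in E_U$ acts as $\bigoplus 1\otimes\alpha_\chi$, and each $\operatorname{tr}\alpha_\chi$ is integral over $\mathcal O$. Since $\rho=\sum\chi(1)\chi$, the element $z_A^{-1}$ acts on $S_\chi$ as $\sigma_\chi/\chi(1)$. Therefore
$$\tau(\alpha)-\lambda\operatorname{tr}\alpha=\sum_\chi(\sigma_\chi-\lambda\chi(1))\operatorname{tr}\alpha_\chi .$$
This element of $K$ has valuation at least $-b>-a(U)$, so it lies in $\pi\tau(E_U)$.

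It follows that $\lambda\operatorname{tr}(E_U)=\tau(E_U)$, and that $\tau(J_U)\subseteq\pi\tau(E_U)$ if and only if $\operatorname{tr}(J_U)\subseteq\pi\operatorname{tr}(E_U)$. Now apply Lemma 2.1. ∎

## 3. Realising diagrams over large $p$-groups

A *diagram* $\mathbf X$ consists of a finite quiver without loops, an $A$-lattice $X_i$ at each vertex $i$, and an $A$-map $X_\gamma:X_i\to X_j$ for each arrow $\gamma:i\to j$. Morphisms are families $\alpha=(\alpha_i)$ of $A$-maps commuting with the arrows. Applying $\nu$ gives a diagram $\nu\mathbf X$. Put
$$E=\operatorname{End}(\mathbf X),\qquad J=J(E),\qquad H=\operatorname{Hom}(\mathbf X,\nu\mathbf X).$$
Then $E\subseteq H\subseteq KE$, and $H$ is an $E$-bimodule. Given *weights* $m_i\in\mathbb Z$, which may be zero or negative, define
$$t(\alpha)=\sum_i m_i\operatorname{tr}(\alpha_i)\qquad(\alpha\in KE).$$
We call two submodules of $K$ congruent modulo $\pi^N$ if they have the same image in $K/\pi^N\mathcal O$.

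**Theorem 3.1.** *Let $\mathbf X$ be a nonzero weighted diagram with $E=\mathcal O+J$, and let $N\ge1$. For every finite $p$-group $Q$ of sufficiently large order there is a non-projective absolutely indecomposable $AQ$-lattice $U$ such that, modulo $\pi^N$,*
$$\operatorname{rk}U\equiv t(1),\quad\operatorname{tr}(J_U)\equiv t(J),\quad\operatorname{tr}(H_U)\equiv t(H),\quad\operatorname{tr}(H_UJ_U)\equiv t(HJ).$$

*Proof.* **Step 1: reduction to weights $1$.** The traces $\operatorname{tr}(\alpha_i)$ for $\alpha\in H$ have bounded denominators. Adding a large power of $p$ to each $m_i$ therefore leaves $t|_H$ unchanged modulo $\pi^N$, so we may assume that all $m_i\ge1$.

Attach to each vertex $i$ a further $m_i-1$ vertices, each carrying $X_i$ and joined to $i$ by an identity arrow. This does not change $E$ or $H$. So we may assume that all weights are $1$.

**Step 2: linear equations.** Put $W=\bigoplus_iX_i$, with projections $\mathrm{pr}_i$. Number the vertices and arrows together as $l=1,\dots,r$. Define surjections $f_l:W\to W_l$ as follows:

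- if $l$ is the vertex $i$, put $W_l=X_i$ and $f_l=\mathrm{pr}_i$;
- if $l$ is the arrow $\gamma:i\to j$, put $W_l=X_j$ and $f_l=\mathrm{pr}_j-X_\gamma\mathrm{pr}_i$.

Let $\mathbf Y$ denote either $\mathbf X$ or $\nu\mathbf X$, and let $W'$ and $W'_l$ be the corresponding lattices for $\mathbf Y$. The same maps $f_l$ are surjections $W'\to W'_l$. Consider
$$\Phi:\operatorname{Hom}_A(W,W')\oplus\bigoplus_{l=1}^r\operatorname{Hom}_A(W_l,W'_l)\longrightarrow\bigoplus_{l=1}^r\operatorname{Hom}_A(W,W'_l),$$
$$\Phi(b_0,b_1,\dots,b_r)=(b_lf_l-f_lb_0)_l.$$

In the kernel of $\Phi$, the equations at the vertices say that $b_0=\bigoplus_i\alpha_i$, where $\alpha_i$ is the component belonging to the vertex $i$. The equation at an arrow $\gamma:i\to j$ then says that its component is $\alpha_j$ and that $\alpha_jX_\gamma=X_\gamma\alpha_i$. Hence $\ker\Phi\cong\operatorname{Hom}(\mathbf X,\mathbf Y)$. Write $\hat\alpha=(\hat\alpha_0,\dots,\hat\alpha_r)$ for the tuple belonging to $\alpha$.

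Choose $c\ge0$ so that $\pi^c$ kills the torsion of $\operatorname{coker}\Phi$ for both choices of $\mathbf Y$. Choose $d\ge0$ with $\pi^d\nu X_i\subseteq X_i$ for all $i$. Fix a power $q$ of $p$, and let $Q$ be a $p$-group, such that
$$v(q)\ge N+c+d,\qquad |Q|\ge q^{r+1}.\tag{3.1}$$

If $\Phi(b)=qy$, then $y$ is torsion in the cokernel. So $\pi^cy=\Phi(b')$ for some $b'$, and $b-q\pi^{-c}b'\in\ker\Phi$. This proves
$$\Phi(b)\equiv0\pmod q\ \Longrightarrow\ b\equiv\hat\alpha\pmod{\pi^{N+d}}\ \text{ for some }\alpha\in\operatorname{Hom}(\mathbf X,\mathbf Y).\tag{3.2}$$

**Step 3: quotients of $\mathcal OQ$.** Choose normal subgroups $Q=Q_0>Q_1>\dots>Q_{r+1}$ of $Q$ with successive indices $q$. Put
$$\varepsilon_l=\frac1{|Q_l|}\sum_{g\in Q_l}g,\qquad e_0=\varepsilon_0,\qquad e_l=\varepsilon_{l+1}-\varepsilon_l\quad(1\le l\le r).$$
The $e_l$ are nonzero orthogonal central idempotents of $KQ$. For $l\ge1$ put $R_l=\mathcal OQe_l$. This is a local ring, and it has two further properties.

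(R1) *There is an $\mathcal O$-algebra map $\eta_l:R_l\to\mathcal O/q\mathcal O$ with $\eta_l(ge_l)=1$ for all $g\in Q$.* Indeed, suppose that $x\in\mathcal OQ$ and $xe_l=0$. The image of $x$ in $\mathcal O[Q/Q_{l+1}]$ then has constant coefficients on the cosets of $Q_l/Q_{l+1}$. So the augmentation of $x$ is divisible by $q$.

(R2) *Right multiplication by any element of $R_l$ has trace in $q\mathcal O$ on $R_l$.* Indeed, the trace of $g\in Q$ on $KQ\varepsilon_l\cong K[Q/Q_l]$ is $0$ or $q^l$. The same holds with $l+1$ in place of $l$, and $l\ge1$.

Put $I_l=\ker\eta_l$. Then $I_l\subseteq J(R_l)$ and $R_l=\mathcal Oe_l+I_l$.

**Step 4: the lattice.** Define
$$F(\mathbf Y)=\Big\{(w,u_1,\dots,u_r)\in W'\oplus\bigoplus_{l=1}^r(W'_l\otimes R_l):\ (1\otimes\eta_l)(u_l)=f_l(w)+qW'_l\text{ for all }l\Big\}.$$
Let $Q$ act trivially on $W'$ and by left multiplication on each $R_l$. By (R1), $F(\mathbf Y)$ is an $AQ$-lattice. Put $U=F(\mathbf X)$.

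The nonzero idempotent $\varepsilon_1-\varepsilon_0$ kills $KU$. A nonzero projective $AQ$-lattice is free over $\mathcal OQ$. So $U$ is not projective.

For both choices of $\mathbf Y$, the same $KA$-linear automorphism
$$(w,(u_l)_l)\longmapsto\big(w,(u_l+f_l(w)\otimes e_l)_l\big)$$
carries $W'\oplus\bigoplus_l(W'_l\otimes I_l)$ onto $F(\mathbf Y)$. Since $\nu$ is additive and each $I_l$ is $\mathcal O$-free, we get $\nu U=F(\nu\mathbf X)$. Thus $\operatorname{Hom}_{AQ}(U,F(\mathbf Y))$ equals $E_U$ for $\mathbf Y=\mathbf X$ and equals $H_U$ for $\mathbf Y=\nu\mathbf X$.

**Step 5: homomorphisms.** Since the maps $f_l$ and $\eta_l$ are surjective, $e_0F(\mathbf Y)=W'$ and $e_lF(\mathbf Y)=W'_l\otimes R_l$. Hence an $AQ$-map $\beta:U\to F(\mathbf Y)$ has components
$$\beta_0\in\operatorname{Hom}_A(W,W'),\qquad\beta_l\in\operatorname{Hom}_A(W_l,W'_l)\otimes R_l\quad(l\ge1),$$
where the factor $R_l$ acts by right multiplication.

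Put $b_0=\beta_0$, and write $\beta_l\equiv b_l\otimes1$ modulo $\operatorname{Hom}_A(W_l,W'_l)\otimes I_l$. By the definition of $F$, a tuple $(\beta_0,\dots,\beta_r)$ of this form maps $U$ into $F(\mathbf Y)$ if and only if $\Phi(b)\equiv0\pmod q$. In particular, every $\alpha\in\operatorname{Hom}(\mathbf X,\mathbf Y)$ gives a map
$$F\alpha=(\hat\alpha_0,\hat\alpha_1\otimes1,\dots,\hat\alpha_r\otimes1).$$
This assignment is linear and respects products.

Call a map $\delta:U\to F(\mathbf Y)$ *small* if
$$\delta_0\in\pi^{N+d}\operatorname{Hom}_A(W,W')\quad\text{and}\quad\delta_l\in\operatorname{Hom}_A(W_l,W'_l)\otimes J(R_l)\text{ for all }l\ge1.$$
Let $D\subseteq E_U$ and $D'\subseteq H_U$ be the sets of small maps for $\mathbf Y=\mathbf X$ and $\mathbf Y=\nu\mathbf X$ respectively. By (3.2),
$$E_U=F(E)+D,\qquad H_U=F(H)+D'.$$

The set $D$ is an ideal of $E_U$ whose elements are topologically nilpotent, so $D\subseteq J_U$. The ring $E_U/D$ is a nonzero quotient of the local ring $E=\mathcal O+J$. Hence $U$ is absolutely indecomposable and $J_U=F(J)+D$. We also have $D\subseteq D'$ and $H_UD+D'E_U\subseteq D'$. Therefore
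$$H_UJ_U+D'=F(HJ)+D'.$$

**Step 6: traces.** Let $\beta\in H_U$. By (R2) and the choice of $d$, we have $\operatorname{tr}\beta_l\in q\pi^{-d}\mathcal O\subseteq\pi^N\mathcal O$ for $l\ge1$. So $\operatorname{tr}\beta\equiv\operatorname{tr}\beta_0\pmod{\pi^N}$. It follows that $\operatorname{tr}(D')\subseteq\pi^N\mathcal O$, and that $\operatorname{tr}(F\alpha)\equiv t(\alpha)$ for all $\alpha\in H$. Together with Step 5, this gives the four congruences. ∎

**Proof of Theorem D.** Take $A=\mathcal O$. Then $\nu$ is the identity and we may take $d=0$. We use a diagram with two vertices, both of weight $1$.

- If $p^h=2m$, take three arrows $\mathcal O^m\to\mathcal O^m$: the identity, a nilpotent Jordan block of size $m$, and its transpose.
- If $p^h=2m+1$, take the two arrows $1$ and $T$ from the polynomials of degree less than $m$ in $\mathcal O[T]$ to those of degree at most $m$.

In both cases the reduced diagram over $k$ has only scalar endomorphisms. In the first case, an endomorphism is a matrix that is a polynomial both in the Jordan block and in its transpose. In the second, it sends $T^i$ to $T^ig$ for $0\le i\le m$ and a fixed polynomial $g$, which must be constant.

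So the reduction of $\Phi$ has a one-dimensional kernel, while $\ker\Phi\ne0$. By the Smith normal form, $E=\mathcal O$ and we may take $c=0$. Since $r\le5$, condition (3.1) holds with $q=p^{h+1}$ and $N=v(q)$. The resulting lattice satisfies $\operatorname{rk}U\equiv p^h\pmod{p^{h+1}}$ and $\operatorname{tr}(J_U)\subseteq\pi p^h\mathcal O$. It is Knörr by Lemma 2.1.

The character of $U$ takes the value $p^h$ outside $Q_1$. Green's theorem on zeros [Gr] says that the character of a relatively $M$-projective lattice vanishes at every element whose $p$-part is not conjugate into $M$. If $U$ were projective relative to a maximal subgroup $M$, which is normal, we would get $Q=M\cup Q_1$. No group is a union of two proper subgroups, so $U$ has vertex $Q$. ∎

## 4. Detecting the projective scalar property

**Proposition 4.1.** *Let $A$ be a connected order such that $A^\#$ is not a scalar multiple of $A$.*

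*(a) If $AG$ has a Knörr lattice for some finite group $G$, then $\mathcal K(AQ)\not\subseteq\mathcal S(AQ)$ for all $p$-groups $Q$ of sufficiently large order.*

*(b) If $A$ is symmetric and has an absolutely irreducible lattice, then $\mathcal S(AQ)\not\subseteq\mathcal K(AQ)$ for all $p$-groups $Q$ of sufficiently large order.*

*Proof.* Let $L$ be the given lattice. In (b) it has $E_L=\mathcal O$, so it is Knörr in both cases. Put $Z=Z(A)$ and $Z^\dagger=Z(KA)\cap A^\#$. Define
$$\theta(z)=\operatorname{tr}_{KL}(z)/\operatorname{rk}L\qquad(z\in Z(KA)).$$
Elements of $J(Z)$ act on $L$ as topologically nilpotent endomorphisms, so they map into $J_L$. Thus $Z/J(Z)$ embeds in $E_L/J_L=k$. With Lemma 2.1, this gives
$$Z=\mathcal O+J(Z),\qquad\theta(1)=1,\qquad\theta(J(Z))=\pi\mathcal O.\tag{4.1}$$
Choose $\lambda\in K^\times$ with $\theta(Z^\dagger)=\lambda\mathcal O$. Since $1\in Z^\dagger$, we have $\mathcal O\subseteq\lambda\mathcal O$. From now on we regard $L$ as an $A$-lattice.

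**The diagram.** Let $n$ be a positive integer, and let $\xi\in\pi A$ be invertible in $KA$. Both will be chosen below.

Put $V=A\oplus A$. We identify $\operatorname{End}_{KA}(KV)$ with $M_2((KA)^{\mathrm{op}})$ acting on columns, each entry acting by right multiplication. Then $\operatorname{End}_A(V)$ consists of the matrices with entries in $A$, and $\operatorname{Hom}_A(V,\nu V)$ of those with entries in $A^\#$. The trace of a matrix $y$ on $KV$ is $\rho(y_{11}+y_{22})$. We write $\xi$ also for $\operatorname{diag}(\xi,\xi)$, and put $\omega=\begin{pmatrix}0&0\\1&0\end{pmatrix}$.

The diagram has five vertices,
$$X_0=L,\qquad X_1=X_2=X_3=V,\qquad X_4=V\oplus V,$$
with weights $(m_0,\dots,m_4)=(n,-1,0,1,0)$. Its arrows are:

- $X_1\to X_2$: the identity, $\omega$, and $\operatorname{diag}(x,x)$ for each $x$ in an $\mathcal O$-basis of $A$;
- $X_1\to X_0$: the map $(x_1,x_2)\mapsto x_1u$ for each $u$ in an $\mathcal O$-basis of $L$;
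- $X_4\to X_1$: the block row $(1\ \ 0)$;
- $X_4\to X_3$: the block row $(1\ \ \xi)$.

**Its endomorphisms.** Let $\alpha\in KE$. The first family of arrows says that $\alpha_1=\alpha_2=\zeta$, where $\zeta=z+z'\omega$ with $z,z'\in Z(KA)$. The second says that $\alpha_0$ is multiplication by $z$. The arrow $(1\ \ 0)$ says that $\alpha_4=\begin{pmatrix}\zeta&0\\y&y'\end{pmatrix}$ with $y,y'\in\operatorname{End}_{KA}(KV)$. The last arrow says that $\alpha_3=\zeta+\xi y$ and $\xi y'=\alpha_3\xi$. Since $\xi$ is invertible and commutes with $\zeta$, the latter equation means $y'=\zeta+y\xi$.

So the elements of $KE$ are parametrised freely by triples $[z,z',y]$, with
$$\alpha_0=z,\qquad\alpha_1=\alpha_2=\zeta,\qquad\alpha_3=\zeta+\xi y,\qquad\alpha_4=\begin{pmatrix}\zeta&0\\y&\zeta+y\xi\end{pmatrix}.$$
Using $\xi\in A$ and $Z^\dagger L\subseteq\nu L$, we read off
$$E=\{[z,z',y]:z,z'\in Z,\ y_{ij}\in A\},\qquad H=\{[z,z',y]:z,z'\in Z^\dagger,\ y_{ij}\in A^\#\}.$$

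The map $[z,z',y]\mapsto z$ is a ring homomorphism. If $[z,z',y]\in E$ and $z\in J(Z)$, then every $\alpha_i$ is nilpotent modulo $\pi$, because $\xi\in\pi A$. Hence $J=\{[z,z',y]\in E:z\in J(Z)\}$, and $E=\mathcal O+J$ by (4.1).

**Its traces.** Put $\kappa=n\operatorname{rk}L$. Then
$$t[z,z',y]=\kappa\,\theta(z)+\rho\big(\xi(y_{11}+y_{22})\big).$$
We claim that
$$\begin{aligned}t(1)&=\kappa,& t(J)&=\pi\kappa\mathcal O+\rho(\xi A),\\ t(H)&=\kappa\lambda\mathcal O+\rho(\xi A^\#),\qquad& t(HJ)&=\kappa\,\theta\big(Z^\dagger J(Z)\big)+\rho(\xi A^\#).\end{aligned}\tag{4.2}$$
Only the last formula needs an argument. The inclusion $\subseteq$ holds because $HJ\subseteq H$ and the first coordinate is multiplicative. For $\supseteq$, use the products
$$[z,0,0]\,[z_1,0,0]=[zz_1,0,0],\qquad[0,0,y]\,[0,1,0]=[0,0,y\omega],$$
and note that $[0,1,0]\in J$ and that $y\omega$ has diagonal entries $y_{12}$ and $0$.

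Apply Theorem 3.1 with $N=v(\kappa)+2$. The three modules in (4.2) contain $\pi\kappa$, so they strictly contain $\pi^N\mathcal O$. The congruences of modules are therefore equalities. For every large $Q$ we obtain a non-projective absolutely indecomposable $AQ$-lattice $U$ with
$$\operatorname{rk}(U)\mathcal O=\kappa\mathcal O,\quad\operatorname{tr}(J_U)=t(J),\quad\operatorname{tr}(H_U)=t(H),\quad\operatorname{tr}(H_UJ_U)=t(HJ).$$

**Choice of $n$ and $\xi$ for (a).** We first show that $A^\#\not\subseteq\lambda A$. Suppose otherwise, and pick $z_0\in Z^\dagger$ with $\theta(z_0)=\lambda$. Then $\lambda^{-1}z_0\in Z$, and this element is a unit of $Z$ by (4.1). Thus $\lambda A=z_0A\subseteq A^\#\subseteq\lambda A$, contrary to the hypothesis.

Choose $x\in A^\#\setminus\lambda A$. Adding a scalar from $\mathcal O$ preserves this condition, so we may assume that $x$ is invertible in $KA$. Choose $n$ with $\kappa x\in A$, and put $\xi=\pi\kappa x$.

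Since $x\in A^\#$, we have $\rho(\xi A)\subseteq\pi\kappa\mathcal O$. So $\operatorname{tr}(J_U)=\pi\operatorname{rk}(U)\mathcal O$, and $U\in\mathcal K(AQ)$ by Lemma 2.1.

Since $x\notin\lambda A$ and $A$ is the dual of $A^\#$, we have $\rho(xA^\#)\supseteq\pi^{-1}\lambda\mathcal O$. Hence $\rho(\xi A^\#)\supseteq\kappa\lambda\mathcal O$. By (4.2), $\operatorname{tr}(H_UJ_U)=\operatorname{tr}(H_U)$. So $U\notin\mathcal S(AQ)$ by Lemma 2.3.

**Choice of $n$ and $\xi$ for (b).** Now $Z(KA)$ acts on $KL$ by scalars, so $\theta$ is a $K$-algebra homomorphism. Also $Z^\dagger=z_A^{-1}Z$, so we may take $\lambda=\theta(z_A^{-1})$.

Write $\rho(A)=\mu\mathcal O$. Then $\mu^{-1}\in Z^\dagger$, say $\mu^{-1}=z_A^{-1}z$ with $z\in Z$. If $z$ were a unit, then $A^\#=\mu^{-1}A$, contrary to the hypothesis. So $z\in J(Z)$, and applying $\theta$ gives $\mu^{-1}\in\pi\lambda\mathcal O$.

Choose $n$ with $\kappa\mu^{-1}\in\pi\mathcal O$, and let $\xi$ be the scalar $\kappa\mu^{-1}$. Then $\rho(\xi A)=\kappa\mathcal O$. So $\operatorname{tr}(J_U)=\operatorname{rk}(U)\mathcal O$, and $U\notin\mathcal K(AQ)$.

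On the other hand, $\rho(\xi A^\#)\subseteq\xi\mathcal O\subseteq\pi\kappa\lambda\mathcal O$ and $\theta(Z^\dagger J(Z))=\pi\lambda\mathcal O$. By (4.2), $\operatorname{tr}(H_UJ_U)=\pi\operatorname{tr}(H_U)$. Since $A$ is symmetric, Lemma 2.3 gives $U\in\mathcal S(AQ)$. ∎

**Proof of Theorem A.** Suppose that (1) holds, and choose the symmetrising form so that $z_A$ is a scalar. For every $AG$-lattice $U$, the lattice $H_U=z_A^{-1}E_U$ is then a scalar multiple of $E_U$. The criteria of Lemmas 2.1 and 2.3 coincide, so (2), (3) and (4) hold. This direction is the theorem of [EGKL], and it does not use the irreducible lattice.

Suppose that (1) fails. By (2.1), $A^\#$ is not a scalar multiple of $A$. An absolutely irreducible lattice is Knörr, so Proposition 4.1(a) shows that (3) fails for all sufficiently large $Q$. In particular (2) fails. Finally, (4) fails for all sufficiently large $Q$, either because $A$ is not symmetric or by Proposition 4.1(b). ∎

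**Proof of Theorem B.** Each indecomposable $AG$-lattice is a $BG$-lattice for a single block $B$ of $A$. So we may assume that $A$ is connected. The first alternative implies the equality, as in the proof of Theorem A, and the second implies it trivially.

Conversely, suppose that $\mathcal K(AG)=\mathcal S(AG)$ for all $G$, and that this class is non-empty for some $G$. By Proposition 4.1(a), $A^\#$ must be a scalar multiple of $A$. Now apply (2.1). ∎

## 5. Proof of Theorem C(b)

Put $q=p^3$. Choose a finite extension $\mathcal O$ of $\mathbb Z_p$ with $\mathbb F_q\subseteq k$ and $v(p)\ge q-1$. Let
$$f(y)=y^q+\pi^{q-2}y^{q-1}-\pi^{q-1}y,\qquad A=\mathcal O[y]/(f).$$
The ring $A$ is local, because $f\equiv y^q\pmod\pi$. Since $\pi^{-q}f(\pi T)\equiv T^q-T\pmod\pi$, Hensel's lemma shows that $f$ has $q$ distinct roots $\pi u_i$, indexed by $i\in\mathbb F_q$, where $u_i\in\mathcal O$ reduces to $i$. So $KA\cong K^q$. Let $e_i$ be its primitive idempotents.

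The coefficient of $y^{q-1}$ is a symmetrising form $s$ on $A$, and $s(1)=0$. By Lagrange interpolation, $s(g)=\sum_i\sigma_ig(\pi u_i)$ with $\sigma_i=1/f'(\pi u_i)$. Thus $z_A=f'(y)$. We have
$$f'(\pi u_i)=\pi^{q-1}\big(qu_i^{q-1}+(q-1)\pi^{q-3}u_i^{q-2}-1\big),$$
and therefore
$$v(\sigma_i)=1-q,\qquad v(\sigma_i+\pi^{1-q})\ge-2.\tag{5.1}$$
The polynomial $f(y)/(y-\pi u_i)$ represents $f'(\pi u_i)e_i$, so $\pi^{q-1}e_i\in A$.

Let $\mathcal O'$ be as in the statement, and put $A'=\mathcal O'\otimes A$. We extend $v$, keeping $v(\pi)=1$. Since $A'$ is local, every order Morita equivalent to it is isomorphic to some $M_n(A')$. Passing to $M_n(A')$ preserves $E_U$ and $P_U$, and multiplies ranks and traces by $n$. Also $M_n(A')^\#=n^{-1}M_n(A'^\#)$. So it suffices to treat $B=A'$.

**The projective scalar property fails.** Otherwise $f'(y)A'=\mu A'$ for a scalar $\mu$. Evaluating at a root gives $v(\mu)=q-1$. But the coefficient of $y^{q-2}$ in $f'(y)$ has valuation $q-2$, so $f'(y)\notin\mu A'$. This is a contradiction.

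**The two classes agree.** Let $U$ be a non-projective absolutely indecomposable $A'$-lattice. Put $m_i=\operatorname{rk}(e_iU)$. Let $\mu$ generate $P_U\cap\mathcal O'$, so that $v(\mu)>0$. With $\tau$ as in (2.3), we have $\tau(E_U)=\mu^{-1}\mathcal O'$.

*Case 1: all $m_i$ are congruent modulo $p$ to a single integer $m$.* We show that $U$ lies in neither class. By (5.1),
$$\tau(1)=\sum_im_i\sigma_i\in m\,s(1)+p\pi^{1-q}\mathcal O\subseteq\mathcal O.$$
If $U\in\mathcal S(A')$, then (2.3) gives $\tau(E_U)=\tau(1)\mathcal O'\subseteq\mathcal O'$. This contradicts $v(\mu)>0$.

Next, $\operatorname{rk}U\equiv qm\equiv0\pmod p$. Choose $i$ with $m_i>0$, and an $\mathcal O'$-linear idempotent $\phi$ of rank one on $e_iU$. Then $\pi^{q-1}\phi e_i$ is an endomorphism of $U$, and it is not an automorphism. Its trace has valuation $q-1\le v(p)\le v(\operatorname{rk}U)$. So $U\notin\mathcal K(A')$.

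*Case 2: the $m_i$ are not all congruent modulo $p$.* Put $x=\sum_im_ie_i$. For $g\in A'$ we have $s(xg)=\tau(g)\in\mu^{-1}\mathcal O'$. Since $s$ is symmetrising, $\mu x\in A'$.

The $u_i$ have distinct residues, so there is a polynomial $M\in\mathcal O[T]$ of degree less than $q$ with $M(u_i)=m_i$ for all $i$. Then $x=M(y/\pi)$. The reduction $\overline M$ is non-constant and maps $\mathbb F_q$ into $\mathbb F_p$. It takes some value at least $q/p$ times, so its degree $j$ is at least $q/p=p^2$.

The coefficient of $y^j$ in $x$ has valuation $-j$. Hence $v(\mu)\ge p^2>2$. By (5.1), Theorem C(a) applies to $U$ with $\lambda=-\pi^{1-q}$, after rescaling $v$ to the normalised valuation of $\mathcal O'$. So $U\in\mathcal K(A')$ if and only if $U\in\mathcal S(A')$. ∎
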